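\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\ber}{\nu_\lambda}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Multifractal formalism for Salem Bernoulli convolutions]
{A short proof of the multifractal formalism for Salem Bernoulli convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\nu$ be a Bernoulli convolution whose parameter is the reciprocal of a
Salem number or, more generally, a self-conformal measure with the
asymptotically weak separation condition, and let $\tau$ be its $L^q$
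spectrum. Feng proved that for every $\alpha\in[\tau'(+\infty),\tau'(0+)]$ the
set of points of local dimension $\alpha$ is non-empty and has Hausdorff
dimension $\tau^*(\alpha)$. We give a short, self-contained proof. It rests on
one counting lemma and the strong law of large numbers, and a single
construction covers all $\alpha$, whether or not $\tau$ is differentiable.
\end{abstract}

\maketitle

\section{Introduction}\label{S-1}

Fix $\lambda\in(1/2,1)$. The \emph{Bernoulli convolution} $\ber$ is the law of
the series $\sum_{j\ge0}\pm\lambda^j$ with independent fair signs.
Equivalently, it is the probability measure determined by
\begin{equation}\label{e-ber}
\ber=\tfrac12\,\ber\circ S_1^{-1}+\tfrac12\,\ber\circ S_2^{-1},
\qquad S_1(x)=\lambda x-1,\quad S_2(x)=\lambda x+1 .
\end{equation}
The two pieces overlap, and the regularity of $\ber$ depends on the arithmetic
of $\lambda$. The measure is absolutely continuous for almost every $\lambda$
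\cite{Sol95}, but singular when $\lambda^{-1}$ is a Pisot number \cite{Erd39}.
We are concerned with the case where $\lambda^{-1}$ is a \emph{Salem number}: a
real algebraic integer greater than $1$ whose other conjugates lie in the closed
unit disc, at least one of them on its boundary.

We need the following notation. Let $\mu$ be a compactly supported Borel
probability measure on $\R^d$, and write $B_r(x)$ for the closed ball with
centre $x$ and radius $r$. For $q\in\R$ put
$$
\Theta_\mu(q;r)=\sup\sum_i\mu(B_r(x_i))^q,\qquad
\tau_\mu(q)=\liminf_{r\to0}\frac{\log\Theta_\mu(q;r)}{\log r},
$$
where the supremum runs over disjoint families of balls centred in $\supp\mu$.
The function $\tau_\mu$, the \emph{$L^q$ spectrum}, is concave by H\"older's
inequality. We write $\tau_\mu'(0+)$ for its right derivative at $0$, and
$$
\tau_\mu'(+\infty)=\lim_{q\to+\infty}\frac{\tau_\mu(q)}q,\qquad
\tau_\mu^*(\alpha)=\inf_{q\in\R}\,(\alpha q-\tau_\mu(q)).
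$$
Let $\underline d_\mu(x)$ and $\overline d_\mu(x)$ be the lower and upper limits
of $\log\mu(B_r(x))/\log r$ as $r\to0$, and let
$$
E_\mu(\alpha)=\{x\in\R^d:\ \underline d_\mu(x)=\overline d_\mu(x)=\alpha\}.
$$
The \emph{multifractal formalism} predicts that
$\dim_HE_\mu(\alpha)=\tau_\mu^*(\alpha)$. We use the convention
$\dim_H\emptyset=-\infty$.

Our purpose is to give a simple proof of the following two theorems, which are
Theorems 1.1 and 1.3 of Feng \cite{Fen12}.

\begin{thm}\label{thm-1.1}
Suppose that $\lambda\in(1/2,1)$ and that $\lambda^{-1}$ is a Salem number. For
every $\alpha\in[\tau_{\ber}'(+\infty),\tau_{\ber}'(0+)]$, the set
$E_{\ber}(\alpha)$ is non-empty and
$\dim_HE_{\ber}(\alpha)=\tau^*_{\ber}(\alpha)$.
\end{thm}

\begin{thm}\label{thm-1.2}
Let $\nu$ be a self-conformal measure of a $C^1$-conformal iterated function
system on $\R^d$ with the asymptotically weak separation condition
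\textup{(}Definition~\ref{de-awsc}\textup{)}. For every
$\alpha\in[\tau_\nu'(+\infty),\tau_\nu'(0+)]$, the set $E_\nu(\alpha)$ is
non-empty and $\dim_HE_\nu(\alpha)=\tau^*_\nu(\alpha)$.
\end{thm}

We recall the history briefly. Under the weak separation condition, which covers
the Pisot case, Lau and Ngai \cite{LaNg99} obtained the formalism at
$\alpha=\tau'(q)$ when $q>0$ and this derivative exists; see \cite{FeLa09} for
later results. Feng \cite{Fen07} introduced the asymptotically weak separation
condition (AWSC) and obtained the same conclusion under it. The whole interval
was reached in \cite{Fen12}, and Barral and Feng \cite{BaFe21} later found
further systems to which that result applies. The proof in \cite{Fen12} is the
only one we know. Starting from estimates in \cite{Fen07}, it establishes a
local box-counting principle, which finds inside a given ball many smaller balls
whose masses are controlled from both sides and which satisfy a doubling
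estimate. These are assembled into a Moran set along recursively chosen scales.
A second construction handles the values of $\alpha$ that come from corners of
$\tau$.

Here is the idea of our proof. Fix $\alpha$ and put $f=\tau^*(\alpha)$. The
points whose lower local dimension is at most $a<\alpha$ form a set of dimension
strictly less than $f$. So it is enough to produce a random point $\xi$ such
that
\begin{itemize}
\item[(a)] almost surely, the upper local dimension at $\xi$ is at most $\alpha$;
\item[(b)] every set of dimension less than $f$ is almost surely missed by $\xi$.
\end{itemize}
Property (a) asks only for \emph{lower} bounds on the masses of balls, and
overlaps can only improve these. This removes the need for the local
box-counting principle and the doubling estimates. We take
$\xi=\lim_k g_1\circ\cdots\circ g_k(x_0)$, where the $g_n$ are independent and
$g_n$ is drawn from the distinct maps of level $n$, with probability
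proportional to the $q_n$-th power of its weight. The exponent $q_n$ minimizes a
smooth function built from these finitely many weights. Hence the
differentiability of $\tau$ plays no role, and we do not even need to know that
the lower limit defining $\tau$ is a limit.

The individual tools have precedents. The covering estimate \eqref{e-cover} is
standard, as is the use of the $L^q$ spectrum to discard points with the wrong
local dimension; see \cite{BMP92,LaNg99,Nga97}. Lemma~\ref{lem-Z} belongs to the
family of sub- and supermultiplicative estimates in \cite{PeSo00,Fen07}, and a
sharper version for Salem Bernoulli convolutions and $q\ge1$ appears in the
preprint \cite{CFMZ26}. An iteration like that in Lemma~\ref{lem-count} is used
in the proof of \cite[Theorem 1.3]{BaFe21}. The choice of $q_n$ is
finite-dimensional Lagrange duality, whose role under strong separation is
explained in \cite{Rut23}. Concatenating better and better approximating
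measures is a familiar way to reach an exact level set; see for instance
\cite{GeRa09}. What we add is the way these tools are combined. All the lemmas
are proved below, and the only substantial result we quote is Kolmogorov's
strong law.

The argument itself occupies Sect.~\ref{S-2}, where it is stated as a general
criterion. We check the hypotheses of the criterion for self-conformal measures
in Sect.~\ref{S-3} and for Salem numbers in Sect.~\ref{S-4}. These two sections
are independent of each other.

\section{A general criterion for the multifractal formalism}\label{S-2}

Let $\mu$ be a Borel probability measure on $\R^d$ with compact support $K$. We
drop the subscript $\mu$ from the notation of Sect.~\ref{S-1}, write
compositions of maps as products, and set $\Delta=1+\diam K$.

\begin{de}\label{de-good}
We say that $\mu$ has \emph{good decompositions} if for each $n\ge1$ there are a
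finite family $\F_n$ of maps $K\to K$, weights $p_n(g)$ for $g\in\F_n$, and
numbers $r_n\in(0,1)$, $R_n\ge r_n$, $t_n\ge1$ such that, for some constants
$C,\chi>0$:
\begin{itemize}
\item[(i)] $\mu=\sum_{g\in\F_n}p_n(g)\,\mu\circ g^{-1}$, and $p_n(g)\ge e^{-Cn}$
for all $g\in\F_n$;
\item[(ii)] $r_n|x-y|\le|g(x)-g(y)|\le R_n|x-y|$ for $g\in\F_n$ and $x,y\in K$;
\item[(iii)] a set of diameter at most $r_n$ meets $g(K)$ for at most $t_n$ maps
$g\in\F_n$;
\item[(iv)] $\log(1/r_n)=\chi n+o(n)$, $\log(R_n/r_n)=o(n)$ and $\log t_n=o(n)$.
\end{itemize}
\end{de}

\begin{thm}\label{thm-2.2}
If $\mu$ has good decompositions and $\alpha\in[\tau'(+\infty),\tau'(0+)]$, then
$E(\alpha)\ne\emptyset$ and $\dim_HE(\alpha)=\tau^*(\alpha)$.
\end{thm}

For the rest of the section $\mu$ has good decompositions,
$\alpha\in[\tau'(+\infty),\tau'(0+)]$ is fixed, and $f=\tau^*(\alpha)$. By (i),
the sets $g(K)$, $g\in\F_n$, cover $K$ and have mass at least $e^{-Cn}$. By (ii)
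and (iv), there is therefore $C'$ such that $\mu(B_r(x))\ge r^{C'}$ for all
$x\in K$ and all small $r$. So the concave function $\tau$ is finite, and hence
continuous, on $\R$. This is the only consequence of Definition~\ref{de-good}
that the first lemma uses.

\begin{lem}\label{lem-upper}
Let $E_{\le}(a)=\{x:\underline d(x)\le a\}$. Then $f\ge0$,
$\dim_HE_\le(\alpha)\le f$, and $\dim_HE_\le(a)<f$ for every $a<\alpha$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{e-cover}
\dim_HE_\le(a)\le aq-\tau(q)\qquad(a\in\R,\ q\ge0).
\end{equation}
Let $b>a$ and $s>bq-\tau(q)$. For each $n$, take a maximal disjoint family of
balls of radius $2^{-n}$, centred in $K$, with mass at least $2^{-nb}$. Its
cardinality $N_n$ is at most $2^{nbq}\Theta(q;2^{-n})$, so
$\sum_nN_n2^{-ns}<\infty$. Each point of $E_\le(a)$ lies in one of the doubled
balls for infinitely many $n$. Thus $\mathcal H^s(E_\le(a))=0$ if $s>0$. If
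$s\le0$, then $N_n=0$ for large $n$ and $E_\le(a)$ is empty. This proves
\eqref{e-cover}.

Since $\alpha\le\tau'(0+)$, concavity gives $\alpha q-\tau(q)\ge-\tau(0)\ge0$
for $q\le0$. So the infimum defining $f$ may be taken over $q\ge0$, and
\eqref{e-cover} gives $\dim_HE_\le(\alpha)\le f$. Since $\Theta(q;r)^{1/q}$ is
non-increasing in $q>0$, the ratio $\tau(q)/q$ is non-decreasing. Hence
$\tau(q)\le q\tau'(+\infty)\le\alpha q$ for $q>0$, and $f\ge0$.

Now let $a<\alpha$. If $f=-\tau(0)$, then $aq-\tau(q)<f$ for small $q>0$, because
$a<\tau'(0+)$. If $f<-\tau(0)$, then by continuity
$f=\inf_{q\ge\delta}(\alpha q-\tau(q))$ for some $\delta>0$, so
$\inf_{q\ge\delta}(aq-\tau(q))\le f-\delta(\alpha-a)<f$. In both cases
\eqref{e-cover} finishes the proof.
\end{proof}

Separation enters only through the next lemma.

\begin{lem}\label{lem-count}
If $\diam V\le r_{n_1}\cdots r_{n_k}$, then $V$ meets $g_1\cdots g_k(K)$ for at
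most $t_{n_1}\cdots t_{n_k}$ tuples
$(g_1,\dots,g_k)\in\F_{n_1}\times\cdots\times\F_{n_k}$.
\end{lem}

\begin{proof}
By (iii) there are at most $t_{n_1}$ choices of $g_1$. For each of them, the set
$g_1^{-1}(V)$ must meet $g_2\cdots g_k(K)$, and by (ii) its diameter is at most
$r_{n_2}\cdots r_{n_k}$. Induct on $k$.
\end{proof}

\begin{lem}\label{lem-Z}
Let $Z_n(q)=\sum_{g\in\F_n}p_n(g)^q$. For all $n\ge1$ and $q\ge0$,
$$
r_n^{\tau(q)}\le t_n^{\,q}\,(R_n/r_n)^d\,Z_n(q).
$$
\end{lem}

\begin{proof}
Fix $n$. For small $r$, define $k$ by $r_n^{k+1}<2r\le r_n^k$. For
$\mathbf g=(g_1,\dots,g_k)\in\F_n^k$, put $K_{\mathbf g}=g_1\cdots g_k(K)$ and
$p_{\mathbf g}=p_n(g_1)\cdots p_n(g_k)$. Let $B$ be a ball of radius $r$ centred
in $K$. Iterating (i), we see that $\mu(B)$ is at most the sum of the
$p_{\mathbf g}$ for which $K_{\mathbf g}$ meets $B$. By Lemma~\ref{lem-count}
this sum has at most $t_n^k$ terms, so
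$$
\mu(B)^q\le t_n^{kq}\sum_{\mathbf g:\,K_{\mathbf g}\cap B\ne\emptyset}
p_{\mathbf g}^{\,q}.
$$
Comparing volumes, each $K_{\mathbf g}$ meets at most
$(2+\Delta R_n^k/r)^d\le C_n(R_n/r_n)^{kd}$ disjoint balls of radius $r$, where
$C_n$ does not depend on $r$. Summing over a disjoint family of balls gives
$$
\Theta(q;r)\le C_n\bigl(t_n^{\,q}\,(R_n/r_n)^d\,Z_n(q)\bigr)^k .
$$
Take logarithms, divide by $\log(1/r)\sim k\log(1/r_n)$, and let $r\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2.2}]
Put $\chi_n=\log(1/r_n)$ and $L_k=\chi_1+\cdots+\chi_k$. By (iv),
$L_k\sim\chi k^2/2$. In particular $L_{k+1}\sim L_k$, and the partial sums of
any sequence that is $o(n)$ are $o(L_k)$.

\medskip
\emph{Step 1. There are probability vectors $w_n$ on $\F_n$ such that}
\begin{equation}\label{e-w}
\sum_{g}w_n(g)\log\frac1{p_n(g)}\le\alpha\chi_n+o(n),\qquad
\sum_{g}w_n(g)\log\frac1{w_n(g)}\ge f\chi_n-o(n).
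\end{equation}

Set $A_n=\alpha\chi_n+\log t_n+1$ and $H_n=f\chi_n-d\log(R_n/r_n)$.
Lemma~\ref{lem-Z} and the inequality $-\tau(q)\ge f-\alpha q$ give
$$
\phi_n(q):=qA_n+\log Z_n(q)\ge H_n+q\qquad(q\ge0).
$$
So the smooth function $\phi_n$ attains its minimum over $[0,\infty)$ at some
$q_n$, and there $\phi_n'(q_n)\ge0$ and $q_n\phi_n'(q_n)=0$. Let
$w_n(g)=p_n(g)^{q_n}/Z_n(q_n)$. The two sums in \eqref{e-w} are then equal to
$$
A_n-\phi_n'(q_n)\le A_n\qquad\text{and}\qquad
\phi_n(q_n)-q_n\phi_n'(q_n)\ge H_n
$$
respectively, and \eqref{e-w} follows from (iv).

\medskip
\emph{Step 2. The random point.}

Choose $g_n\in\F_n$ independently, with law $w_n$. The compact sets
$K_k=g_1\cdots g_k(K)$ decrease, and
$$
\diam K_k\le\delta_k:=\Delta R_1\cdots R_k=e^{-(1+o(1))L_k}.
$$
Let $\xi$ be their common point. Put $X_n=-\log p_n(g_n)$ and
$Y_n=-\log w_n(g_n)$. By (i) we have $0\le X_n\le Cn$. Also $\#\F_n\le e^{Cn}$,
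so $\PP(Y_n>Cn+t)\le e^{-t}$ for $t\ge0$. Hence both $X_n$ and $Y_n\ge0$ have
variance $O(n^2)$.

Kolmogorov's strong law \cite[Ch.~IV, \S3]{Shi96} says that if the $X_n$ are
independent, $0<L_n\uparrow\infty$ and $\sum_n\Var(X_n)/L_n^2<\infty$, then
$\sum_{n\le k}(X_n-\EE X_n)=o(L_k)$ almost surely. It applies to both of our
sequences, since $\sum_n n^2/L_n^2<\infty$. By \eqref{e-w}, almost surely
\begin{equation}\label{e-lln}
\prod_{n\le k}p_n(g_n)\ge e^{-(\alpha+o(1))L_k},\qquad
\prod_{n\le k}w_n(g_n)\le e^{-(f-o(1))L_k}.
\end{equation}

\medskip
\emph{Step 3. Almost surely $\overline d(\xi)\le\alpha$.}

For small $r$, let $k$ be the least index with $\delta_k\le r$. Then
$\log(1/r)\sim L_k$ and $K_k\subset B_r(\xi)$. Iterating (i) and using
\eqref{e-lln}, we get
$$
\mu(B_r(\xi))\ge\mu(K_k)\ge\prod_{n\le k}p_n(g_n)\ge r^{\alpha+o(1)}.
$$

\medskip
\emph{Step 4. If $\dim_HF<f$, then almost surely $\xi\notin F$.}

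We may assume $F\neq\emptyset$. Choose $\dim_HF<s<s'<f$, and let $\Omega_m$ be
the event that $\prod_{n\le k}w_n(g_n)\le e^{-s'L_k}$ for all $k\ge m$. By
\eqref{e-lln}, $\bigcup_m\Omega_m$ has probability one. Fix $m$. Given a small
ball $B$, define $k$ by $e^{-L_{k+1}}<\diam B\le e^{-L_k}$. If $\xi\in B$, then
$K_k$ meets $B$. By Lemma~\ref{lem-count} this leaves at most $t_1\cdots t_k$
possibilities for $(g_1,\dots,g_k)$, and each one that is compatible with
$\Omega_m$ has probability at most $e^{-s'L_k}$. So, for all small enough $B$,
$$
\PP(\Omega_m\cap\{\xi\in B\})\le t_1\cdots t_k\,e^{-s'L_k}
\le e^{-sL_{k+1}}\le(\diam B)^s .
$$
Since $\mathcal H^s(F)=0$, we can cover $F$ by such balls with
$\sum(\diam B)^s$ arbitrarily small. Thus $\Omega_m\cap\{\xi\in F\}$ is null for
every $m$.

\medskip
\emph{Step 5. Conclusion.}

By Lemma~\ref{lem-upper}, Step 4 applies to $E_\le(a)$ for each rational
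$a<\alpha$. So $\underline d(\xi)\ge\alpha$ almost surely. Together with Step 3,
this shows that $\xi\in E(\alpha)$ almost surely. In particular
$E(\alpha)\ne\emptyset$, and Step 4 forces $\dim_HE(\alpha)\ge f$. The reverse
inequality holds by Lemma~\ref{lem-upper}, since
$E(\alpha)\subset E_\le(\alpha)$.
\end{proof}

\section{Self-conformal measures and the AWSC}\label{S-3}

\subsection{The setting}
We work under the hypotheses of \cite{Fen12}. Let $U\subset\R^d$ be open, and
let $S_1,\dots,S_\ell:U\to U$ be injective $C^1$ maps that send some non-empty
compact set $X\subset U$ into itself. We assume that each derivative $S_i'(x)$
is a non-zero multiple of an orthogonal matrix, and that
$|S_i(x)-S_i(y)|\le c|x-y|$ on $U$ for some $c<1$. No bounded distortion
property is assumed. Let $K=\bigcup_iS_i(K)\subset X$ be the attractor. A
probability vector $(p_1,\dots,p_\ell)$ with positive entries\footnote{To allow
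zero entries, keep $K$ and $W_n$ unchanged, use only the words with $p_u>0$ in
the proof of Theorem~\ref{thm-1.2}, and restrict the maps to $\supp\nu$.}
determines the \emph{self-conformal measure}
$\nu=\sum_ip_i\,\nu\circ S_i^{-1}$, whose support is $K$ \cite{Hut81}.

For a word $u=u_1\dots u_k$ put $S_u=S_{u_1}\cdots S_{u_k}$,
$p_u=p_{u_1}\cdots p_{u_k}$, $K_u=S_u(K)$ and $\tilde u=u_1\dots u_{k-1}$. The
empty word corresponds to the identity map. Let
$$
W_n=\{u:\ \diam K_u\le2^{-n}<\diam K_{\tilde u}\}.
$$

\begin{de}[\cite{Fen07}]\label{de-awsc}
The system has the \emph{asymptotically weak separation condition} if there are
integers $\kappa_n=e^{o(n)}$ such that
$$
\#\{S_u:\ u\in W_n,\ K_u\cap Q\ne\emptyset\}\le\kappa_n
$$
for every dyadic cube $Q=2^{-n}(\mathbf v+[0,1)^d)$, $\mathbf v\in\Z^d$.
\end{de}

\subsection{Good decompositions}
Theorem~\ref{thm-1.2} is trivial when $K$ is a point, so assume $\diam K>0$.
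Every $u\in W_n$ has length $|u|=O(n)$, because $2^{-n}<c^{|u|-1}\diam K$. We
need the following form of the familiar subexponential distortion of $C^1$
systems.

\begin{lem}\label{lem-dist}
Uniformly over $u\in W_n$ and distinct $x,y\in K$,
$$
h_u(x,y):=\log\frac{|S_u(x)-S_u(y)|}{|x-y|}=-n\log2+o(n).
$$
\end{lem}

\begin{proof}
Since $S_i$ is injective, $C^1$ and conformal, $h_i$ extends continuously to
$K\times K$ by $h_i(x,x)=\log\|S_i'(x)\|$. Let $\omega_j$ be the largest
oscillation of any $h_i$ on any set $K_v\times K_v$ with $|v|=j$. By uniform
continuity, $\omega_j\to0$. For any word $u$ of length $k$,
$$
h_u(x,y)=\sum_{j=1}^kh_{u_j}\bigl(S_{u_{j+1}\dots u_k}(x),\,
S_{u_{j+1}\dots u_k}(y)\bigr),
$$
so the oscillation of $h_u$ is at most $\omega_0+\cdots+\omega_{k-1}=o(k)$. The
number $\log(\diam K_u/\diam K)$ lies between $\inf h_u$ and $\sup h_u$. Hence
$h_u=\log\diam K_u+o(k)$. Applying this to $\tilde u$, we also get
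$$
h_u(x,y)=h_{\tilde u}(S_{u_k}(x),S_{u_k}(y))+h_{u_k}(x,y)
=\log\diam K_{\tilde u}+o(k).
$$
For $u\in W_n$ we have $k=O(n)$ and
$\diam K_u\le2^{-n}<\diam K_{\tilde u}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1.2}]
Consider those $n\ge1$ with $2^{-n}<\diam K$; shifting the index by a constant
does not affect Definition~\ref{de-good}. Let $\F_n$ be the set of distinct maps
$S_u|_K$, $u\in W_n$, and let $p_n(g)$ be the sum of $p_u$ over the $u\in W_n$
with $S_u|_K=g$. Every infinite word has exactly one prefix in $W_n$, so
$\nu=\sum_{u\in W_n}p_u\,\nu\circ S_u^{-1}$. As $|u|=O(n)$, this gives (i).
Lemma~\ref{lem-dist} gives (ii) with $r_n=2^{-n}e^{-\epsilon_n}$ and
$R_n=2^{-n}e^{\epsilon_n}$, where $0\le\epsilon_n=o(n)$. A set of diameter at
most $2^{-n}$ meets at most $2^d$ dyadic cubes of side $2^{-n}$, so (iii) holds
with $t_n=2^d\kappa_n$. Finally (iv) holds with $\chi=\log2$, and
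Theorem~\ref{thm-2.2} applies.
\end{proof}

\section{The proof of Theorem \ref{thm-1.1}}\label{S-4}

Let $\beta=\lambda^{-1}$ be a Salem number of degree $D$, and let
$K=\supp\ber$. With $S_1,S_2$ as in \eqref{e-ber}, each word $u\in\{1,2\}^n$
gives a map $S_u(x)=\lambda^nx+a_u$, where $a_u=\sum_{j<n}\pm\lambda^j$. Let
$\F_n$ be the set of distinct maps of this form, and put
$$
p_n(g)=2^{-n}\,\#\{u\in\{1,2\}^n:\ S_u=g\},\qquad r_n=R_n=\lambda^n .
$$
Conditions (i) and (ii) of Definition~\ref{de-good} are immediate.

For (iii) we use Garsia's argument \cite[Lemma 1.51]{Gar62}. If $a_u\ne a_v$,
then $\beta^{n-1}(a_u-a_v)=P(\beta)\ne0$, where $P$ is a polynomial of degree
less than $n$ with coefficients in $\{0,\pm2\}$. The product of the values of
$P$ at the $D$ conjugates of $\beta$ is a non-zero integer. At each conjugate
other than $\beta$ we have $|P|\le2n$. Therefore
$$
|a_u-a_v|\ge\lambda^n(2n)^{1-D}.
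$$
The numbers $a_u$ for which $S_u(K)$ meets a given set of diameter at most
$\lambda^n$ lie in an interval of length $(1+\diam K)\lambda^n$. So (iii) holds
with $t_n=1+(1+\diam K)(2n)^{D-1}$, and (iv) holds with $\chi=\log\beta$.
Theorem~\ref{thm-1.1} now follows from Theorem~\ref{thm-2.2}. \qed

\medskip
We close with a question from \cite{Fen12} that the argument does not settle:
does Theorem~\ref{thm-1.1} hold for every $\lambda\in(1/2,1)$? If $t_n$ grows
exponentially, then the errors in Steps 1 and 4 are no longer negligible.

\end{document}
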